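# Hyperbolic pants from a function of one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take three equal masses in the plane, attracting through a $1/r^2$ potential. Montgomery proved that the reduced Jacobi–Maupertuis metric of this problem is negatively curved away from the two Lagrange points, where its curvature vanishes. We give a short proof. By the Pythagorean theorem, the metric is a flat metric multiplied by a function of latitude alone. The sign of the curvature is then decided by comparing two fractions in one variable.

## 1. Introduction and Results.

Oriented similarity classes of planar triangles form a two-sphere, the *shape sphere*. Its two equilateral shapes are the *Lagrange points*. Removing the three binary collisions leaves the *pair of pants*. Montgomery [Mont] showed that the bounded zero-angular-momentum motions of the $1/r^2$ three-body problem, taken up to symmetry, trace out the geodesics of a metric $ds_J^2$ on the pants. This is the Jacobi–Maupertuis metric, defined in (3.1) below.

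Our proof rests on the following form of that metric.

**Proposition 1.** *Let all three masses equal $m$. The shape sphere has a coordinate $z\in\mathbb C\cup\{\infty\}$, with the Lagrange points at $0,\infty$ and the collisions at the cube roots of unity, in which*

$$ds_J^2=3m^3\;\frac{1+|z|^2+|z|^4}{1+|z|^2}\;\left|\frac{dz}{z^3-1}\right|^2. \tag{1.1}$$

**Proof.** Section 3.

The last factor of (1.1) is a flat metric, so the radial factor in front of it decides the sign of the curvature. We obtain the main theorem of [Mont].

**Theorem 1 (Montgomery).** *For three equal masses, the Gaussian curvature of $ds_J^2$ vanishes at the two Lagrange points and is strictly negative at every other point of the pair of pants.*

**Proof.** Section 4.

Sections 3 and 4 contain the entire proof. The only result they quote is Gauss's formula for the curvature of a conformal metric. Section 5, which the proof does not use, shows that the theorem fails for every triple of masses that are not all equal.

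## 2. Motivation and Earlier Work.

**2.1. Two earlier proofs.** Theorem 1 underlies the dynamical results of [Mont]: uniqueness of the $1/r^2$ figure eight, the coding of collision-free orbits by syzygy sequences, and the density of collision orbits. It is therefore useful to have a proof that shows where the sign comes from.

The original proof [Mont, §§4–5] computes the spherical Laplacian and the squared gradient of the potential and rewrites each in terms of the three squared side lengths. After cancellations, it reduces the theorem to a symmetric quartic inequality in three variables.

Krishnaswami and Senapati [KS, §3.4] evaluate the curvature in Hopf coordinates, whose pole is a collision, and present the result as a factored trigonometric expression in two angles. Negativity follows by checking the sign of each factor; see also [Sen, §2.2.4.1]. Formula (4.4) below is their formula in a different coordinate and normalization.

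Both proofs differentiate a function of two variables with three poles, and simplify afterwards. Here the metric is factored before any derivative is taken. All three poles go into the flat factor and drop out, leaving a function of one variable. Neither derivative lemma of [Mont] is needed, nor the quartic inequality, and there is no curvature expression to factor.

**2.2. Ingredients.** The coordinate $z$ and the side-length formula (3.3) are found in Moeckel, Montgomery and Venturelli [MMV, §2.2]; see also [MM]. Jackman and Meléndez [JM] treat the potential as the squared norm of a holomorphic vector in their curvature computations. Stavriianov [Stav, §5] writes the metric in the form (3.2), in a chart centered at a collision. Identity (3.4) is a case of the classical formula for the sum of the Poisson kernel over the roots of unity. The contribution here is the observation that these ingredients combine to give (1.1), which makes Theorem 1 a statement about one variable.

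## 3. Set-Up. Proof of Proposition 1.

Let $x=(x_1,x_2,x_3)\in\mathbb C^3$ list the positions, and give $\mathbb C^3$ the Hermitian norm $\|x\|^2=\sum m_k|x_k|^2$. We work in the two-dimensional subspace $\sum m_kx_k=0$, whose complex lines are the points of the shape sphere. Put

$$r_{ij}=|x_i-x_j|,\qquad U=\sum_{i<j}\frac{m_im_j}{r_{ij}^2},\qquad I=\|x\|^2 .$$

The Jacobi–Maupertuis metric is obtained by restricting $U\|dx\|^2$ to the sphere $I=1$ and passing to the quotient by rotations. That is,

$$ds_J^2=U\,\|dx^\perp\|^2=U\left(\|dx\|^2-\frac{|\langle dx,x\rangle|^2}{I}\right), \tag{3.1}$$

where $dx^\perp$ is the part of $dx$ orthogonal to the line $\mathbb Cx$. On $I=1$, the factor $\|dx^\perp\|^2$ gives the round metric of radius $1/2$ on the shape sphere, so this is the metric (3.9a,b) of [Mont]. Since $U$ is homogeneous of degree $-2$, we may evaluate (3.1) on representative triangles of any size.

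**Proof of Proposition 1.** Multiplying all masses by $m$ multiplies (3.1) by $m^3$, so take $m=1$.

**The coordinate.** Let $\omega=e^{2\pi i/3}$. The vectors

$$e_0=\tfrac1{\sqrt3}(1,1,1),\qquad e_1=\tfrac1{\sqrt3}(\omega,\omega^2,1),\qquad e_2=\tfrac1{\sqrt3}(\omega^2,\omega,1)$$

are orthonormal. The last two span the subspace $\sum x_k=0$, and they are equilateral triangles of opposite orientations. Represent shapes by

$$x=ze_1+e_2,$$

with $z=\infty$ standing for $e_1$. The Lagrange points are then $z=0$ and $z=\infty$. We have $I=1+|z|^2$ and $dx=e_1\,dz$, so (3.1) becomes

$$ds_J^2=U\left(1-\frac{|z|^2}{1+|z|^2}\right)|dz|^2=\frac{U\,|dz|^2}{1+|z|^2}. \tag{3.2}$$

Read indices mod 3. From $x_k=(\omega^kz+\omega^{2k})/\sqrt3$ we get $x_{k+1}-x_{k-1}=i\omega^k(z-\omega^k)$. Thus the side opposite body $k$ has length

$$r_{k-1,\,k+1}=|z-\omega^k|, \tag{3.3}$$

and the collisions are the cube roots of unity.

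**The potential.** The three quotients

$$\frac{z^3-1}{z-\omega^k}=z^2+\omega^kz+\omega^{2k},\qquad k=1,2,3,$$

are the components of the vector $\sqrt3\,(z^2e_0+ze_1+e_2)$. By (3.3) and the Pythagorean theorem,

$$|z^3-1|^2\,U=3\,(|z|^4+|z|^2+1). \tag{3.4}$$

Substituting (3.4) into (3.2) gives (1.1). QED

## 4. The Sign of the Curvature. Proof of Theorem 1.

By Gauss's formula [doC, §4-3], a metric $\lambda|dz|^2$ with $\lambda$ smooth and positive has curvature

$$K=-\frac{\Delta\log\lambda}{2\lambda}, \tag{4.1}$$

where $\Delta=4\partial_z\partial_{\bar z}$ is the Euclidean Laplacian. Put

$$t=|z|^2,\qquad q=1+t+t^2 .$$

For the metric (1.1),

$$\log\lambda=\log q-\log(1+t)-\log|z^3-1|^2+\text{const}.$$

The term $\log|z^3-1|^2$ is harmonic away from the collisions. For a function of $t=z\bar z$, the chain rule gives $\partial_z\partial_{\bar z}f(t)=(tf')'$. Therefore

$$\tfrac14\Delta\log\lambda=\left(\frac{t+2t^2}{q}-\frac{t}{1+t}\right)'=\frac{1+4t+t^2}{q^2}-\frac1{(1+t)^2}. \tag{4.2}$$

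At $t=0$ both fractions on the right equal $1$, so $K=0$ at the Lagrange point $z=0$. For $t>0$, both $1+4t+t^2$ and $(1+t)^2$ exceed $q$, so

$$\frac{1+4t+t^2}{q^2}\;>\;\frac1q\;>\;\frac1{(1+t)^2}, \tag{4.3}$$

and $K<0$.

The only point left is $z=\infty$. Interchanging bodies 1 and 2 is an isometry of (3.1) that swaps $e_1$ and $e_2$. Hence $K(\infty)=K(0)=0$. QED

**Remark 1.** For unit masses, (4.1) and (4.2) give the closed form

$$K=-\frac{2t\,(4+7t+4t^2)}{3\,(1+t)(1+t+t^2)^3}\;|z^3-1|^2. \tag{4.4}$$

At the Euler point $z=-1$ this equals $-20/27$. Equation (4.10b) of [Mont], evaluated at the squared side lengths $(2,\frac12,\frac12)$, gives the same value.

**Remark 2.** The shape of the ends can also be read from (1.1). For unit masses, $\lambda|z-\omega^k|^2\to1/2$ as $z\to\omega^k$. So each end is asymptotic to a cylinder of radius $1/\sqrt2$, and the metric is complete, as found in [Mont, §3].

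## 5. Unequal Masses.

Theorem 6 of [Mont] states that the curvature changes sign near a Lagrange point for a Zariski-dense set of masses. Its method is to show that $dK\neq0$ there. In the coordinate $z$, the same method covers all unequal masses.

**Proposition 2.** *If the three positive masses are not all equal, then $K$ takes both signs in every neighborhood of either Lagrange point.*

**Proof.** Reflecting triangles is an isometry exchanging the Lagrange points, so it suffices to work near $z=0$. Translate $e_1$ and $e_2$ so that each has center of mass zero, and again put $x=ze_1+e_2$. Formula (3.3) is unaffected. The Gram determinant $G$ of $e_1,x$ is independent of $z$, and (3.1) gives $\lambda=GU/I$.

For $\{i,j,k\}=\{1,2,3\}$, let $p_k$ be proportional to $m_im_j$, with $\sum p_k=1$. Put

$$h_k=-\log|z-\omega^k|^2,\qquad h=\sum p_kh_k,\qquad g_k=h_k-h .$$

These functions are harmonic near $0$ and vanish at $0$, and $\sum p_kg_k=0$. Lagrange's formula $I=\sum_{i<j}m_im_jr_{ij}^2/\sum m_k$ gives

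$$\log\lambda=\text{const}+2h+\log\frac{\sum p_ke^{g_k}}{\sum p_ke^{-g_k}}
=\text{const}+2h+\tfrac13\sum p_kg_k^3+O(|z|^4),$$

with a real-analytic remainder.

Let $a=\sum p_k\omega^k$. Then $g_k=2\operatorname{Re}\big(\bar z(\omega^k-a)\big)+O(|z|^2)$. Using $\Delta g_k^3=6g_k|\nabla g_k|^2$ and $\sum p_k\omega^{2k}=\bar a$, we find

$$\Delta\log\lambda=16\operatorname{Re}(\bar zB)+O(|z|^2),\qquad
B=\sum p_k|\omega^k-a|^2(\omega^k-a)=(2|a|^2-1)\,a-\bar a^2 .$$

By (4.1), it suffices to show that $B\ne0$. The point $a$ lies strictly inside the triangle with vertices $\omega^k$, and $a\neq0$ because the $p_k$ are not all equal. Suppose $B=0$. Taking moduli gives $\big|2|a|^2-1\big|=|a|$, so $|a|=1/2$. Then $\bar aB=0$ reads $\bar a^3=-1/8$. Thus $a=-\omega^k/2$ for some $k$. This is the midpoint of a side of the triangle, a contradiction. QED
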